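\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$ \medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\br}{\mathbf{r}}
\allowdisplaybreaks

\begin{document}

\title{Convergence of the leading error coefficient of filtering discretizations. The case of unbounded and rough sensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the error made in nonlinear filtering when the observations are sampled with step $1/n$. For coefficients of class $C_b^6$, Crisan, Kurtz and Ortiz-Latorre showed that $n$ times the error of Picard's discretization is relatively compact and that its limit points satisfy a stochastic partial differential equation. We prove that the whole sequence converges stably, and we give the limit in closed form. The result holds in two frameworks. In the first, the signal has continuous coefficients and the sensor is any $C^2$ function with polynomial growth; no exponential moment is assumed. In the second, the signal is elliptic and the sensor is only H\"older continuous with exponent $\alpha>1/2$. The exponent $1/2$ is sharp, and we find the optimal rate at and below it. We also show that the midpoint rule is asymptotically efficient among all functions of the sampled observations.
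\end{abstract}

\section{Introduction}

The solution of a continuous time filtering problem depends on the entire observation path, whereas an algorithm typically sees finitely many values of that path. One would like to know how much accuracy is lost, how the loss is distributed, and how much of it can be avoided. We consider these questions for a diffusion $X$ that is seen through a sensor function $h$ in independent Gaussian white noise.

The standard discretization freezes $h(X)$ in the likelihood on each cell of a grid with mesh $1/n$. Picard \cite{P84} proved that the resulting error is of order $1/n$ in $L^2$. He assumed Lipschitz signal coefficients and test functions, and a $C^2$ sensor that is bounded or satisfies an exponential moment condition. Tanaka \cite{T14} extended the bound to measurable test functions and to $L^p$, for $C^2$ sensors whose likelihood has moments of all orders. Schemes of higher order for smooth bounded sensors, which use more than the sampled values, are constructed in \cite{CO20}. Ogihara and Tanaka \cite{OT20} found the stable limit of $\sqrt n$ times the error in models with correlated noise; that limit is zero in the present model. They also have a limit theorem at scale $n$ for terms of the kind produced by the drift of $h(X)$.

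The work closest to ours is that of Crisan, Kurtz and Ortiz-Latorre \cite{CKO21}. Let $U^n$ be $n$ times the error in the unnormalized filter. Their Theorem 4.4 assumes that the signal coefficients and $h$ are in $C_b^6$ and that $\varphi\in C_P^8$. It states that $U^n(\varphi)$ is relatively compact and that every limit point satisfies equation (\ref{spde}) below. Convergence of the sequence is not established there.

Our starting point is the Wiener chaos expansion of the filter, for which see \cite{O83,LMR97}. Its kernels are the moment functions
\[
f_k(s_1,\ldots,s_k)=\E[\varphi(X(t))\,h(X(s_1))\otimes\cdots\otimes h(X(s_k))].
\]
Picard's discretization has the same expansion, with the $s_j$ moved to grid points. The error is therefore governed by the time regularity of the $f_k$, which can be much better than that of the paths of $h(X)$. We draw three consequences from this.

First, we prove that $U^n$ converges stably and we identify the limit (Theorem \ref{main}). For the normalized filter, the conditional variance of the limit given the observations is
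\[
\frac1{12}\int_0^t\Big|\frac{d}{ds}\,\mathrm{Cov}\big(\varphi(X(t)),h(X(s))\,\big|\,\F^Y_t\big)\Big|^2ds .
\]
The signal coefficients need only be continuous with linear growth, and $h$ may be any $C^2$ function with polynomial growth. At a fixed time, the test function may be any square integrable functional of the signal path. This contains the theorem of \cite{CKO21}. It also covers the linear and the cubic sensor on every time horizon, where the integrability conditions of \cite{P84,T14} can fail. The main new estimate is an $L^1$ error bound that is polynomial, rather than exponential, in the size of the sensor (Lemma \ref{smooth}).

Second, for elliptic signals with a regular initial law, we show that the limit theorem holds for $h\in C_b^\alpha$ with $\alpha>1/2$. To our knowledge, even the rate $1/n$ was known only for twice differentiable sensors. The threshold is exact: the best possible rate is $n^{-1}\sqrt{\log n}$ for $\alpha=1/2$ and $n^{-1/2-\alpha}$ for $\alpha<1/2$ (Theorem \ref{threshold}).

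Third, we show that evaluating the sensor at the midpoint of each cell removes the conditional bias of Picard's scheme, and that no function of the samples is asymptotically more accurate (Theorem \ref{efficient}).

Several ingredients come from elsewhere. Gaining a factor $n^{-1/2}$ by duality with the signal noise is Picard's idea, and Skorokhod integrals enter the error analysis in \cite{T14}. The process $R^n$ below is taken from \cite{CKO21}. The approximation argument in the Appendix is in the spirit of \cite{JP98,OT20}. Bounds on the time derivative of a transition density are used for Riemann sums of nonsmooth functionals in \cite{GK14}. Asymptotic efficiency relative to a sampled Brownian path goes back to Clark \cite{C82} and Newton \cite{N86}, and Newton \cite{N00} studies the effect of sampling on continuous time estimators. We do not claim the form of the efficiency bound as new, only its validity for the present scheme and hypotheses. Correlated noise and the numerical approximation of the law of the signal are not treated here.

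\section{The filtering problem and its discretization}

Fix an integer $T\ge1$. All processes are indexed by $[0,T]$. As $T$ is arbitrary, convergence in $C[0,T]$ yields convergence in $C[0,\infty)$. The letter $C$ denotes constants that do not depend on $n$.

\subsection{The model}

On a filtered space $(\Omega^X,\mathcal G,\{\mathcal G_t\},Q^X)$, the signal is an $\R^{d_X}$-valued weak solution of
\[
dX(t)=b(X(t))dt+\sigma(X(t))dB(t),
\]
where $b$ and $\sigma$ are continuous with at most linear growth. Put $a=\sigma\sigma^T$ and $A=\frac12\sum a_{ij}\partial_i\partial_j+b\cdot\nabla$. The $\R^d$-valued observation is
\[
Y(t)=\int_0^tH(s)ds+W(t),\qquad H(s)=h(X(s)),
\]
with $W$ a Brownian motion independent of the signal.

Let $C_P^2$ be the class of $C^2$ functions whose derivatives of order $0,1,2$ have at most polynomial growth. For $0<\alpha<1$, let $C_b^\alpha$ be the class of bounded, uniformly $\alpha$-H\"older functions, and $C_b^{2+\alpha}$ the class of functions whose derivatives of order $0,1,2$ are in $C_b^\alpha$. We work under one of two hypotheses.

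\begin{itemize}
\item[(A)] $h\in C_P^2$, and $X(0)$ has moments of all orders.
\item[(B$_\alpha$)] $a,b,h\in C_b^\alpha$, the matrix $a$ is uniformly positive definite, and $X(0)$ has a density $m_0$ with $\int|m_0(x+z)-m_0(x)|dx\le C|z|^\alpha$ for all $z$.
\end{itemize}

Under (A), the random variable
\[
\Theta=\sup_{s\le T}\big(|h|+|Ah|+|(\nabla h)\sigma|\big)(X(s))
\]
has moments of all orders. We call a functional $F$ of the signal \emph{admissible} if $F\in L^2(Q^X)$ in case (A), and if $F=\varphi(X(r_0))$ with $\varphi\in C_b^\alpha$ and $r_0\in[0,T]$ in case (B$_\alpha$).

\subsection{The reference probability space}

Let $Q$ be the product of $Q^X$ with the laws of two independent $d$-dimensional Brownian motions $Y$ and $\cR$. The second one serves only to describe limits. Let $\{\F_t^Y\}$ and $\{\F_t\}$ be the completed filtrations of $Y$ and of $(Y,\cR)$. We write $\E$ and $\|\cdot\|_p$ for the expectation and the norms under $Q$, and $\E^X$, $\E^Y$ for integration over the signal alone and over $Y$ alone.

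For an interval $J$ and a process $G$ that depends only on the signal, set
\[
\cE_J(G)=\exp\Big(\int_JG^TdY-\frac12\int_J|G|^2ds\Big).
\]
Given the signal, this variable is lognormal. Together with Doob's $L\log L$ inequality, this gives
\begin{equation}\label{mom}
\E^Y[\cE_J(G)^p]=e^{\frac{p(p-1)}2\int_J|G|^2ds},\qquad
\E^Y\Big[\sup_{t\le T}\cE_{[0,t]}(G)\Big]\le C\Big(1+\int_0^T|G|^2ds\Big).
\end{equation}
Let $L(t)=\cE_{[0,t]}(H)$ and $dP=L(T)dQ$. Under $P$, the pair $(X,Y)$ follows the model above, and $\cR$ remains an independent Brownian motion. By the Kallianpur--Striebel formula \cite{BC09},
\[
\pi_t(F):=\E^P[F|\F_t^Y]=\frac{\rho_t(F)}{\rho_t(1)},\qquad \rho_t(F):=\E^X[FL(t)].
\]
For a function $\varphi$ on $\R^{d_X}$, we abbreviate $\rho_t(\varphi(X(t)))$ to $\rho_t(\varphi)$, and similarly for the other quantities below.

\subsection{First order discretizations}

Fix $\vartheta\in[0,1]$. Let $\tau_n(s)=(\lfloor ns\rfloor+\vartheta)/n$ for $s<T$, and $\tau_n(T)=T$. Define
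\[
L^n(t)=\cE_{[0,t]}(H\circ\tau_n),\qquad \rho^n_t(F)=\E^X[FL^n(t)],\qquad \pi_t^n(F)=\frac{\rho_t^n(F)}{\rho_t^n(1)}.
\]
The choice $\vartheta=0$ is Picard's discretization, and $\vartheta=1/2$ is the midpoint rule. In all cases, $\rho_T^n(F)$ is measurable with respect to $\cY^n=\sigma(Y(k/n):k\le nT)$. The rescaled errors are
\[
U_t^n(F)=n(\rho_t(F)-\rho_t^n(F)),\qquad V_t^n(F)=n(\pi_t(F)-\pi_t^n(F)).
\]

\section{Leading error coefficient}

Put
\[
\ell_n(s)=n(s-\tau_n(s)),\qquad \kappa=\tfrac12-\vartheta,\qquad R^n(t)=\sqrt{12}\int_0^t(\ell_n(s)-\kappa)dY(s).
\]
On each grid cell, $\ell_n$ has mean $\kappa$ and variance $1/12$, and $|\ell_n|\le1$. Informally, $U_t^n(F)$ is the anticipating integral of $\frac d{ds}\rho_t(FH(s))$ against $\ell_n\,dY=\kappa\,dY+dR^n/\sqrt{12}$, and $R^n$ becomes an independent Brownian motion in the limit. We need some notation to make this precise.

Let $\fH=L^2([0,T];\R^d)$. We use the multiple integrals $I_k$, the Malliavin derivative $D$ and the Skorokhod integral $\delta$, all with respect to $Y$; see \cite{Nu06}. If $u$ is $\F_T^Y$-measurable with $\E\|u\|_\fH<\infty$, and $\xi\in L^1(\F_T^Y)$, we write $\delta(u)=\xi$ when
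\[
\E[\xi G]=\E\langle u,DG\rangle_\fH\quad\text{for all }G=g(Y(t_1),\ldots,Y(t_m)),\ g\in C_b^\infty .
\]
This relation determines $\xi$ and is preserved under $L^1$ limits. It gives the usual Skorokhod integral on $\mathbb D^{1,2}(\fH)$, where $\|\delta(u)\|_2\le\|u\|_{1,2}$. Set
\[
\delta_n(u)=\delta(\ell_nu),\qquad \delta_\infty(u)=\kappa\,\delta(u)+\frac1{\sqrt{12}}\int_0^Tu^Td\cR,
\]
the last term being a Wiener integral given $Y$.

An \emph{elementary process} is a finite sum of processes $g\,\cE_{[0,T]}(e)$, where $g$ and $e$ are deterministic $\R^d$-valued $C^1$ functions. For $\xi^n\in L^1(\F_T^Y)$ and $\xi\in L^1(\F_T)$, we write $\xi^n\rightsquigarrow\xi$ if for every $\varepsilon>0$ there is an elementary $u$ with
\begin{equation}\label{arrow}
\limsup_n\|\xi^n-\delta_n(u)\|_1+\|\xi-\delta_\infty(u)\|_1\le\varepsilon .
\end{equation}
The properties of this relation are collected in Lemma \ref{app}. In particular, it implies \emph{stable convergence}, by which we mean $(Y,\xi^n)\Rightarrow(Y,\xi)$. Stable convergence holds jointly with any fixed functional of $Y$, and it passes from $Q$ to $P$.

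\begin{proposition}\label{key}
Assume {\rm(A)}, or {\rm(B$_\alpha$)} with $\alpha>1/2$. Let $F$ be admissible and $t\le T$. There is an $\F_t^Y$-measurable element $u^{t,F}$ of $\fH$, vanishing on $(t,T]$, such that $\E\|u^{t,F}\|_\fH<\infty$ and
\begin{equation}\label{defu}
\rho_t(FH(s))=\rho_t(FH(0))+\int_0^su^{t,F}(r)dr\quad\text{a.s.},\qquad s\le t.
\end{equation}
The integral $\delta(u^{t,F})$ exists and is $\F_t^Y$-measurable, and
\begin{equation}\label{defU}
U_t^n(F)\rightsquigarrow U_t(F):=\kappa\,\delta(u^{t,F})+\frac1{\sqrt{12}}\int_0^tu^{t,F}(s)^Td\cR(s).
\end{equation}
Under {\rm(A)}, $\sup_{n,t}\|U_t^n(F)\|_1\le C\|F\|_2$. If $\Theta$ is bounded, or under {\rm(B$_\alpha$)}, then $\sup_{n,t}\|U^n_t(F)\|_p<\infty$ for every $p<\infty$. Under {\rm(B$_\alpha$)} this bound is uniform in $r_0$.
\end{proposition}

The proof is deferred to Section \ref{pfkey}. Our main result follows from it.

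\begin{theorem}\label{main}
Assume {\rm(A)}, or {\rm(B$_\alpha$)} with $\alpha>1/2$. The following limits hold along the whole sequence, jointly for any finite number of times, functionals and test functions.
\begin{itemize}
\item[a)] For admissible $F$, $U_t^n(F)$ converges stably to the variable $U_t(F)$ in (\ref{defU}), and $\E|U_t^n(F)|\to\E|U_t(F)|$. If $\Theta$ is bounded, or under {\rm(B$_\alpha$)}, all moments converge.
\item[b)] For admissible $F$, $V_t^n(F)$ converges stably to
\[
V_t(F)=\frac{U_t(F)-\pi_t(F)U_t(1)}{\rho_t(1)}.
\]
Given $Y$, the limit is Gaussian with variance
\[
\varsigma_t^2(F)=\frac1{12}\int_0^t\Big|\frac d{ds}\mathrm{Cov}^P\big(F,H(s)\,\big|\,\F_t^Y\big)\Big|^2ds,
\]
and it is centered if $\vartheta=1/2$. If $F$ is also bounded, then $\E^P|\pi_t(F)-\pi_t^n(F)|\le C/n$.
\item[c)] Let $\vartheta=0$. Let $\varphi\in C_P^2$ in case {\rm(A)} and $\varphi\in C_b^{2+\alpha}$ in case {\rm(B$_\alpha$)}. Then $U^n(\varphi)$ converges stably in $C[0,T]$ to a continuous version of $U(\varphi)$.
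\item[d)] Let $\vartheta=0$, assume {\rm(A)}, and let $\varphi\in C^2_P$. Put $\Lambda_i\varphi=\varphi Ah_i+\nabla\varphi^Ta\nabla h_i$. Then
\begin{equation}\label{spde}
\begin{split}
U_t(\varphi)={}&\int_0^tU_s(A\varphi)ds+\int_0^tU_s(\varphi h)^TdY(s)\\
&+\int_0^t\rho_s(\Lambda\varphi)^T\Big(\frac12dY(s)+\frac1{\sqrt{12}}d\cR(s)\Big).
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

Equation (\ref{spde}) is the one in \cite{CKO21}, since the trace term appearing there equals $\nabla\varphi^Ta\nabla h_i$.

\medskip
\begin{proof}
Part a) follows from Proposition \ref{key} and Lemma \ref{app}. For b), use the identity
\begin{equation}\label{norm}
\rho_t(1)V_t^n(F)=U_t^n(F)-\pi_t^n(F)U_t^n(1).
\end{equation}
By a), $\pi_t^n(F)\to\pi_t(F)$ in probability, and the convergence follows. By (\ref{defu}), $(u^{t,F}-\pi_t(F)u^{t,1})/\rho_t(1)$ is the derivative in $s$ of $\pi_t(FH(s))-\pi_t(F)\pi_t(H(s))$, which gives the variance. Also, (\ref{norm}) implies
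\[
\E^P|V_t^n(F)|\le\|U_t^n(F)\|_1+\|F\|_\infty\|U_t^n(1)\|_1 .
\]

For c), let $v$ be progressive with $\E(\int_0^T|v|^2ds)^{1/2}<\infty$. Then
\[
\E^X\int_0^t v^TdB=0,\qquad \E^X\int_0^t v^TdY=\int_0^t\E^X[v]^TdY,
\]
and the last integral is a martingale. This is standard for bounded $v$, and it extends by truncation and the inequalities of Davis and Minkowski. By (\ref{mom}), it applies to the stochastic integrals in It\^o's formula for $\varphi(X)L$ and $\varphi(X)L^n$. Subtracting the two resulting equations gives
\begin{equation}\label{preq}
U_t^n(\varphi)=\int_0^tU_s^n(A\varphi)ds+N^n(t),\qquad N^n(t)=\int_0^t\big(U_s^n(\varphi h)+\Gamma^n(s)\big)^TdY(s),
\end{equation}
where $N^n$ is a martingale and
\[
\Gamma^n(s)=n\,\E^X\big[L^n(s)\varphi(X(s))\big(H(s)-H(\tau_n(s))\big)\big].
\]
The functionals $A\varphi(X(s))$ are admissible, and $\sup_{n,s}\|U_s^n(A\varphi)\|_1<\infty$ by Proposition \ref{key}. Lemma \ref{app} therefore gives
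\[
N^n(T)\rightsquigarrow U_T(\varphi)-\int_0^TU_s(A\varphi)ds,
\]
and it shows that both terms in the decomposition of $U^n(\varphi)$ converge stably in $C[0,T]$. The convergence is joint with that in a). Hence the limit is a version of $U(\varphi)$.

For d), fix $s$ and the observation path. Then $L^n(s)$ is a bounded $\mathcal G_{\tau_n(s)}$-measurable function of the signal. Dynkin's formula for $\varphi h$ and for $\varphi$ yields
\[
\Gamma^n(s)=n\int_{\tau_n(s)}^s\E^X\big[L^n(s)\big(A(\varphi h)(X(r))-H(\tau_n(s))A\varphi(X(r))\big)\big]dr .
\]
Note that $\Lambda\varphi=A(\varphi h)-hA\varphi$. Put $\Xi=\sup_s|\Lambda\varphi(X(s))|$ and
\[
\omega_n=\sup_{\tau_n(s)\le r\le s}\big|A(\varphi h)(X(r))-H(\tau_n(s))A\varphi(X(r))-\Lambda\varphi(X(s))\big| .
\]
Then
\[
\E\sup_s|\Gamma^n(s)-\ell_n(s)\rho_s(\Lambda\varphi)|\le\E\Big[\omega_n\sup_sL^n(s)\Big]+\E\Big[\Xi\sup_s|L^n(s)-L(s)|\Big].
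\]
For a fixed signal path, $\omega_n\to0$ by continuity, and $\E^Y\sup_s|L^n(s)-L(s)|\to0$ by Doob's $L^2$ inequality. By (\ref{mom}) and dominated convergence, the right side tends to zero. So in (\ref{preq}) we may replace $\int(\Gamma^n)^TdY$ by $\int\rho(\Lambda\varphi)^Td(Y/2+R^n/\sqrt{12})$, with an error that vanishes uniformly in probability.

Since $\varphi h_i\in C_P^2$, the continuous processes $U^n(\varphi h)$, $\rho(\Lambda\varphi)$, $Y$, $R^n$, $U^n(\varphi)$ and $\int_0^\cdot U_s^n(A\varphi)ds$ converge jointly in law. Stochastic integrals converge jointly with their integrands and integrators when the integrators are martingales with uniformly bounded brackets \cite[Theorem 2.2]{KP91}. Passing to the limit in (\ref{preq}) gives (\ref{spde}).
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{pfkey}

\noindent{\bf Step 1: the chaos expansion of the error.} Let $F\in L^1(Q^X)$ vanish outside $\{\sup_s|H(s)|\le K\}$ for some $K$. Define the continuous functions
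\[
f_k(s_1,\ldots,s_k)=\E^X[F\,H(s_1)\otimes\cdots\otimes H(s_k)].
\]
They are symmetric under simultaneous permutations of times and tensor indices. We write $f_k(s,\br)$ with $\br=(r_2,\ldots,r_k)$, and we let $\tau_n$ act on each coordinate. Integrating the expansion $\cE_J(G)=\sum_kI_k(G^{\otimes k}1_{J^k})/k!$ over the signal gives
\begin{equation}\label{chaos}
\Delta_J^n(F):=\E^X\big[F\big(\cE_J(H)-\cE_J(H\circ\tau_n)\big)\big]=\sum_{k\ge1}\frac1{k!}I_k\big((f_k-f_k\circ\tau_n)1_{J^k}\big).
\end{equation}
Move the arguments to the grid one at a time. This writes $f_k-f_k\circ\tau_n$ as a sum of $k$ terms. Up to a permutation, each has the form
\begin{equation}\label{tele}
f_k(s,\br^n)-f_k(\tau_n(s),\br^n),
\end{equation}
where $\br^n$ is obtained by applying $\tau_n$ to some of the coordinates of $\br$. Let
\[
m_{k,n}=\sup_{\br}\|f_k(\cdot,\br)-f_k(\tau_n(\cdot),\br)\|_{L^2[0,T]}.
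\]
The hypercontractive bound $\|I_k(f)\|_p\le(p-1)^{k/2}\sqrt{k!}\,\|f\|_{L^2}$, valid for $p\ge2$, shows that
\begin{equation}\label{basic}
\|\Delta_J^n(F)\|_p\le\sum_{k\ge1}\frac{k\,(p-1)^{k/2}|J|^{(k-1)/2}}{\sqrt{k!}}\,m_{k,n}.
\end{equation}
Let $\Pi_ng(s)=n\int_{\tau_n(s)}^sg(r)dr$. By the Cauchy--Schwarz inequality, $\Pi_n$ is a contraction on the $L^2$ space of each grid cell. Moreover, $\|\Pi_ng-\ell_ng\|_{L^2}\to0$ for continuous $g$, and hence for all $g\in L^2[0,T]$. If the functions $f_k(\cdot,\br)$ are absolutely continuous, it follows that
\begin{equation}\label{mkn}
n\,m_{k,n}\le\sup_\br\|\partial_1f_k(\cdot,\br)\|_{L^2[0,T]}.
\end{equation}

\noindent{\bf Step 2: regular kernels.} We say that such an $F$ has \emph{regular kernels} if, for every $k\geq 1$:
\begin{itemize}
\item each $f_k(\cdot,\br)$ is absolutely continuous, and $\sup_\br\|\partial_1f_k(\cdot,\br)\|_{L^2}\le C^k$ with $C$ independent of $k$;
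\item the map $\br\mapsto\partial_1f_k(\cdot,\br)\in L^2[0,T]$ is continuous at almost every point.
\end{itemize}
We prove the proposition for such $F$. The $L^p$ bounds follow from (\ref{basic}) and (\ref{mkn}). Define
\[
u(s)=1_{[0,t]}(s)\sum_{k\ge1}\frac1{(k-1)!}I_{k-1}\big(\partial_1f_k(s,\cdot)1_{[0,t]^{k-1}}\big).
\]
Since $\sum_kk\,T^{k-1}C^{2k}/(k-1)!<\infty$, we have $u\in\mathbb D^{1,2}(\fH)$. The chaos expansion of $\rho_t(FH(s))$, $s\le t$, is the same series with $f_k$ in place of $\partial_1f_k$. So (\ref{defu}) holds with $u^{t,F}=u$. The chaos formula for $\delta$ shows that $\delta(u)$ is $\F^Y_t$-measurable and that
\[
\delta_n(u)=\sum_{k\ge1}\frac1{k!}I_k\Big(1_{[0,t]^k}\sum_{j=1}^k\ell_n(s_j)\partial_jf_k\Big).
\]
We compare this with $U_t^n(F)=n\Delta^n_{[0,t]}(F)$. The difference between $n$ times (\ref{tele}) and $\ell_n(s)\partial_1f_k(s,\br)$ has $L^2(ds)$ norm at most
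\[
\|\partial_1f_k(\cdot,\br^n)-\partial_1f_k(\cdot,\br)\|_{L^2}+\|(\Pi_n-\ell_n)\partial_1f_k(\cdot,\br)\|_{L^2}.
\]
This is bounded by $4C^k$ and tends to zero for almost every $\br$. Dominated convergence, first in $\br$ and then in $k$, gives $\|U_t^n(F)-\delta_n(u)\|_2\to0$. By Lemma \ref{app}, $U_t^n(F)\rightsquigarrow\delta_\infty(u)$.

Admissible functionals have regular kernels under (B$_\alpha$) with $\alpha>1/2$, by Lemma \ref{rough}, and under (A) with $\Theta$ bounded, by Lemma \ref{smooth}. These two cases are therefore settled.

\medskip
\noindent{\bf Step 3: unbounded sensors.} Assume (A). Let $\Omega_1=\{\Theta\le2\}$, $\Omega_j=\{2^{j-1}<\Theta\le2^j\}$ for $j\ge2$, and $F_j=F1_{\Omega_j}$. By Lemma \ref{smooth} and H\"older's inequality, $F_j$ has regular kernels and
\[
\sup_{n,t}\|U_t^n(F_j)\|_1\le c_j\|F\|_2,\qquad c_j=C\,2^{4j}Q(\Omega_j)^{1/6}.
\]
Since $\Theta$ has all moments, $\sum_jc_j<\infty$. Thus $U_t^n(F)=\sum_jU_t^n(F_j)$ converges in $L^1$ uniformly in $n$, and the stated $L^1$ bound holds.

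The processes $u_j=u^{t,F_j}$ do not depend on $\vartheta$. Step 2 with $\vartheta=0$ and Lemma \ref{app} give
\[
\Big\|\frac12\delta(u_j)+\frac1{\sqrt{12}}\int_0^Tu_j^Td\cR\Big\|_1\le c_j\|F\|_2 .
\]
The first summand is the conditional expectation of the sum given $Y$. The second has $L^1$ norm $(6\pi)^{-1/2}\E\|u_j\|_\fH$. Hence $\sum_j(\|\delta(u_j)\|_1+\E\|u_j\|_\fH)<\infty$.

Put $u^{t,F}=\sum_ju_j$. Then $\delta(u^{t,F})=\sum_j\delta(u_j)$, and (\ref{defu}) follows by summation. For every $\vartheta$ we have $U_t(F)=\sum_jU_t(F_j)$ in $L^1$, so (\ref{defU}) follows from Lemma \ref{app}\,a). \hfill$\Box$

\subsection{Auxiliary lemmas}

\begin{lemma}\label{smooth}
Assume {\rm(A)}. Let $K\ge2$, and let $F\in L^2(Q^X)$ vanish outside $\{\Theta\le K\}$. Then $F$ has regular kernels, and
\[
\sup_{n,t}\|U_t^n(F)\|_1\le CK^4\|F\|_{3/2},
\]
where $C$ depends only on $T$ and $d$.
\end{lemma}

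\begin{proof}
Let $p=1+K^{-2}$, with conjugate exponent $q=K^2+1$. Let $\Phi\in L^p(Q^X)$ vanish outside $\{\Theta\le K\}$, and let $g$ be a deterministic step function. On $\{\Theta\le K\}$, the integral $\int_0^Tg\,dH_i$ coincides with
\[
\int_0^Tg\,Ah_i(X)1_{\{|Ah_i(X)|\le K\}}ds+\int_0^Tg\,\nabla h_i^T\sigma(X)1_{\{|\nabla h_i^T\sigma(X)|\le K\}}dB .
\]
The martingale here has bracket at most $K^2\|g\|_{L^2}^2$, so it is sub-Gaussian. The $L^q$ norm of the sum is therefore at most $CK\sqrt q\,\|g\|_{L^2}$. By H\"older's inequality,
\[
\Big|\int_0^Tg(s)\,d\,\E^X[\Phi H_i(s)]\Big|\le CK^2\|\Phi\|_p\|g\|_{L^2}.
\]
It follows that $s\mapsto\E^X[\Phi H_i(s)]$ is absolutely continuous, with
\begin{equation}\label{dual}
\|\partial_s\E^X[\Phi H_i(s)]\|_{L^2[0,T]}\le CK^2\|\Phi\|_p .
\end{equation}
Apply (\ref{dual}) to $\Phi H_{i_2}(r_2)\cdots H_{i_k}(r_k)$, which depends continuously on $\br$ in $L^p$. We find that $\Phi$ has regular kernels, and that they satisfy
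\[
\sup_\br\|\partial_1f_k(\cdot,\br)\|_{L^2}\le Cd^{k/2}K^{k+1}\|\Phi\|_p .
\]
In particular, $F$ has regular kernels. If $|J|\le K^{-2}$, the factor $|J|^{(k-1)/2}$ in (\ref{basic}) cancels $K^{k-1}$. So
\begin{equation}\label{short}
n\|\Delta_J^n(\Phi)\|_2\le CK^2\|\Phi\|_p\sum_{k\ge1}\frac{k\,d^{k/2}}{\sqrt{k!}}\le CK^2\|\Phi\|_p .
\end{equation}

Now divide $[0,t]$ into $\lceil TK^2\rceil$ equal intervals $J_j=[t_{j-1},t_j]$. They need not be aligned with the grid. Telescoping the product of the likelihoods gives
\[
U_t^n(F)=\sum_jn\Delta_{J_j}^n(\Phi_j),\qquad \Phi_j=F\,\cE_{[0,t_{j-1}]}(H\circ\tau_n)\,\cE_{[t_j,t]}(H).
\]
The variable $\Phi_j$ depends only on the signal and on the increments of $Y$ outside $J_j$. These are independent of the increments inside $J_j$. We may therefore freeze the outside increments and apply (\ref{short}). By Jensen's inequality and (\ref{mom}),
\begin{align*}
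n\|\Delta_{J_j}^n(\Phi_j)\|_1&\le CK^2\,\E^Y\big[(\E^X|\Phi_j|^p)^{1/p}\big]\le CK^2\|\Phi_j\|_p\\
&\le CK^2e^{(p-1)K^2T/2}\|F\|_p .
\end{align*}
The exponential equals $e^{T/2}$, and $p\le3/2$. Summing over $j$ completes the proof.
\end{proof}

Under (B$_\alpha$), the signal is a Markov process whose transition density $\mathsf p_r(x,y)$ is continuously differentiable in $r>0$. We use the following classical parametrix estimates; see \cite[Chapter IV, \S\S11--13]{LSU68}. For $r$ in a bounded interval,
\begin{equation}\label{heat}
\mathsf p_r(x,y)+r|\partial_r\mathsf p_r(x,y)|\le C\gamma_r(x-y),\qquad|\mathsf p_r(x,y)-\mathsf q_r(x,y)|\le Cr^{\alpha/2}\gamma_r(x-y).
\end{equation}
Here $\gamma_r(z)=r^{-d_X/2}e^{-c|z|^2/r}$ for some $c>0$, and $\mathsf q_r(\cdot,y)$ is the Gaussian density with mean $y$ and covariance $ra(y)$.

\begin{lemma}\label{rough}
Assume {\rm(B$_\alpha$)} with $0<\alpha<1$, and let $F=\varphi(X(r_0))$ with $\varphi\in C_b^\alpha$. Put $\cS=\{0,T,r_0,r_2,\ldots,r_k\}$. Then $f_k(\cdot,\br)$ is absolutely continuous and
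\begin{equation}\label{sing}
|\partial_1f_k(s,\br)|\le C^k\,\mathrm{dist}(s,\cS)^{\alpha-1},\qquad s\notin\cS,
\end{equation}
with $C$ independent of $k$, $r_0$ and $\br$. If $\alpha>1/2$, then $F$ has regular kernels.
\end{lemma}

\begin{proof}
Let $\cP_r$ be the transition semigroup. It acts on bounded Borel functions $g$ from the left and on finite signed measures $\nu$ from the right. We use the interpolation norms
\begin{align*}
|g|_*&=\|g\|_\infty+\sup_{r>0}r^{-\alpha/2}\|\cP_rg-g\|_\infty,\\
|\nu|_*&=\|\nu\|_{TV}+\sup_{r>0}r^{-\alpha/2}\|\nu\cP_r-\nu\|_{TV}.
\end{align*}
Each $\cP_r$ is a contraction for both norms, and $|1|_*=1$.

For $\psi\in C_b^\alpha$, the commutator of $\cP_r$ with multiplication by $\psi$ has kernel $(\psi(y)-\psi(x))\mathsf p_r(x,y)$. By (\ref{heat}), its norm is at most $Cr^{\alpha/2}$, both on bounded functions and on measures. Hence multiplication by $\psi$ is bounded for both norms $|\cdot|_*$.

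The law $\mu_0$ of $X(0)$ satisfies $|\mu_0|_*<\infty$. Indeed, $\int\mathsf q_r(x,y)dx=1$ and $\mathsf q_r(x,y)\le C\gamma_r(x-y)$, so for $r\le1$,
\[
\|\mu_0\cP_r-\mu_0\|_{TV}\le Cr^{\alpha/2}+C\iint|m_0(y+z)-m_0(y)|\gamma_r(z)\,dy\,dz\le Cr^{\alpha/2}.
\]

Let $\cP_r'$ be the operator with kernel $\partial_r\mathsf p_r$. Then $\|\cP_r'\|\le C/r$ for $r\le2T$, and $\cP'_{r+v}=\cP_r'\cP_v=\cP_v\cP_r'$. These facts imply that $r\mapsto\cP_r$ is twice continuously differentiable in operator norm for $r>0$, with $\cP_r''=\cP'_{r/2}\cP'_{r/2}$. For $r\le T$,
\[
\|\cP_r'g-\cP_{2r}'g\|_\infty=\|\cP_r'(g-\cP_rg)\|_\infty\le Cr^{\alpha/2-1}|g|_* .
\]
Summing along $r,2r,4r,\ldots$ until the time reaches $[T,2T)$ gives $\|\cP_r'g\|_\infty\le Cr^{\alpha/2-1}|g|_*$. In the same way, $\|\nu\cP_r'\|_{TV}\le Cr^{\alpha/2-1}|\nu|_*$. Therefore $|\nu\cP_r''g|\le Cr^{\alpha-2}|\nu|_*|g|_*$. Integrating from $r$ to $T$, we obtain
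\begin{equation}\label{bilinear}
|\nu\cP_r'g|\le Cr^{\alpha-1}|\nu|_*|g|_*,\qquad0<r\le T.
\end{equation}

Let $t'<t''$ be consecutive points of $\cS$, and let $s\in(t',t'')$. By the Markov property, each component of $f_k(s,\br)$ has the form
\[
\nu\cP_{s-t'}(h_i\cP_{t''-s}g).
\]
Here $\nu$ and $g$ are obtained from $\mu_0$ and $1$ by applying the semigroup and by multiplying, $k$ times in all, by $\varphi$ or by components of $h$. Thus $|\nu|_*|g|_*\le C^k$, whether or not some of the times coincide. The derivative in $s$ is
\begin{equation}\label{der}
\nu\cP'_{s-t'}(h_i\cP_{t''-s}g)-\big(h_i\cdot(\nu\cP_{s-t'})\big)\cP'_{t''-s}g .
\end{equation}
Applying (\ref{bilinear}) to both terms proves (\ref{sing}). The bound is integrable and $f_k$ is continuous, so $f_k(\cdot,\br)$ is absolutely continuous.

Now let $\alpha>1/2$, and choose $p>2$ with $p(1-\alpha)<1$. The set $\cS$ has at most $k+2$ points, so (\ref{sing}) gives $\sup_\br\|\partial_1f_k(\cdot,\br)\|_{L^p}\le C^k$. Suppose that the coordinates of $\br$ are distinct and different from $0$, $T$ and $r_0$. For $s\notin\cS$, the order of all the times is unchanged by a small perturbation of $\br$. Then (\ref{der}) and the norm continuity of $\cP$ and $\cP'$ show that $\partial_1f_k(s,\cdot)$ is continuous at $\br$. Pointwise convergence and boundedness in $L^p$ imply convergence in $L^2$. This is the required continuity.
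\end{proof}

\begin{remark}
Under {\rm(A)}, the proofs of Theorem \ref{main}\,a) and b) use only that $H$ is a continuous It\^o process such that the suprema of $|H|$ and of its two coefficients have all moments. These statements therefore also hold for signals that are not Markov.
\end{remark}

\section{Optimality of the results}

\subsection{Efficiency of the midpoint rule}

By Theorem \ref{main}, the limits for different values of $\vartheta$ share the same conditionally Gaussian term. We now show that no use of the samples can reduce that term.

\begin{theorem}\label{efficient}
Assume {\rm(A)}, or {\rm(B$_\alpha$)} with $\alpha>1/2$, and let $F$ be admissible. Let $\mathcal N$ be a standard normal variable independent of $Y$. For every sequence of $\cY^n$-measurable random variables $S_n$ and every $x>0$,
\[
\limsup_nP\big(n|\pi_T(F)-S_n|\le x\big)\le P\big(\varsigma_T(F)|\mathcal N|\le x\big).
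\]
For $S_n=\pi_T^n(F)$ with $\vartheta=1/2$, the probabilities on the left converge to the right side.
\end{theorem}

\begin{proof}
Take $\vartheta=1/2$, so that $\kappa=0$, and write $V^n=V_T^n(F)$. By Theorem \ref{main}\,b), $V^n$ converges in law under $P$ to $\varsigma_T(F)\mathcal N$. This law has no atom outside $0$, which proves the last assertion. In general,
\[
n(\pi_T(F)-S_n)=V^n+D_n,
\]
where $D_n=n(\pi^n_T(F)-S_n)$ is $\cY^n$-measurable.

Fix $\varepsilon>0$. Since $\kappa=0$,
\[
\delta_n\big(g\,\cE_{[0,T]}(e)\big)=\cE_{[0,T]}(e)\Big(\frac1{\sqrt{12}}\int_0^Tg^TdR^n+o(1)\Big).
\]
By (\ref{arrow}), (\ref{defU}) and (\ref{norm}), there are finitely many $\F_T^Y$-measurable variables $G_i$ and $C^1$ functions $g_i$ such that
\[
\limsup_nP\Big(\Big|V^n-\sum_iG_i\int_0^Tg_i^TdR^n\Big|>\frac\varepsilon2\Big)\le\varepsilon .
\]
Choose $\cY^n$-measurable variables $G_i^n$ that converge to $G_i$ in probability. This is possible for continuous functionals of $Y$ by linear interpolation, and in general by density. Put
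\[
\zeta_n=\sum_iG_i^n\int_0^T(g_i\circ\tau_n)^TdR^n .
\]
Then $\limsup_nP(|V^n-\zeta_n|>\varepsilon)\le\varepsilon$.

The function $\ell_n$ has mean zero on each cell. So, under $Q$, the integrals in $\zeta_n$ form a centered Gaussian vector independent of $\cY^n$. The same is true under $dP^n=\rho_T^n(1)dQ$, because this density is $\cY^n$-measurable. Given $\cY^n$, the variable $\zeta_n$ is thus centered Gaussian. Among intervals of a given length, the centered one has the largest probability. Hence
\[
P^n(|\zeta_n+D_n|\le x+\varepsilon)\le P^n(|\zeta_n|\le x+\varepsilon).
\]
On $\F_T^Y$, the total variation distance between $P^n$ and $P$ is at most $\|\rho_T^n(1)-\rho_T(1)\|_1$, which tends to zero. It follows that
\begin{align*}
\limsup_nP(|V^n+D_n|\le x)&\le2\varepsilon+\limsup_nP(|V^n|\le x+2\varepsilon)\\
&\le2\varepsilon+P\big(\varsigma_T(F)|\mathcal N|\le x+2\varepsilon\big).
\end{align*}
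Let $\varepsilon\downarrow0$.
\end{proof}

\begin{remark}
The Richardson extrapolation $2\pi_T^{2n}(F)-\pi_T^n(F)$ is $\cY^{2n}$-measurable. Its error is therefore not $o(1/n)$ in probability unless $\varsigma_T(F)=0$ almost surely. The same applies to any other combination of finitely many schemes on refinements of the grid by fixed factors.
\end{remark}

\subsection{The critical H\"older exponent}

For $0<\alpha\le1/2$ and $n\ge2$, put
\[
\epsilon_n=\begin{cases}n^{-1/2-\alpha},&\alpha<1/2,\\ n^{-1}\sqrt{\log n},&\alpha=1/2.\end{cases}
\]

\begin{theorem}\label{threshold}
Let $0<\alpha\le1/2$.
\begin{itemize}
\item[a)] Under {\rm(B$_\alpha$)}, for $\varphi\in C_b^\alpha$ and $p<\infty$,
\[
\sup_{t\le T}\|\rho_t(\varphi)-\rho_t^n(\varphi)\|_p\le C\epsilon_n .
\]
\item[b)] Let $T=1$ and $X=X(0)+B$ in dimension one, with $X(0)$ uniform on $[0,2\pi]$. Let
\[
h(x)=\sum_{j\ge0}2^{-j\alpha}\cos(2^jx).
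\]
Then {\rm(B$_\alpha$)} holds, and there is $c>0$ such that $\|\rho_1(1)-S_n\|_2\ge c\,\epsilon_n$ for all $n\geq2$ and all $\cY^n$-measurable $S_n$. Moreover, the sequence $U_1^n(1)$ is not tight.
\end{itemize}
\end{theorem}

\begin{proof}
For a), we estimate $m_{k,n}$ by means of (\ref{sing}). At most $Ck$ cells lie within distance $1/n$ of $\cS$. On each of them, the oscillation of $f_k(\cdot,\br)$ is at most $C^kn^{-\alpha}$. On the other cells we use that $\Pi_n$ is a contraction. This gives
\[
m_{k,n}^2\le C^k\Big(n^{-1-2\alpha}+n^{-2}\int_{1/n}^Ts^{2\alpha-2}ds\Big)\le C^k\epsilon_n^2,
\]
and a) follows from (\ref{basic}).

For b), the Weierstrass function $h$ is in $C_b^\alpha$, and the uniform density satisfies the condition in (B$_\alpha$). Each $X(s)$ is uniform modulo $2\pi$. So the second kernel of $\rho_1(1)$ is $f_2(s,r)=w(|s-r|)$, where
\[
w(v)=\frac12\sum_{j\ge0}4^{-j\alpha}e^{-4^jv/2}.
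\]
For $0<v\le1$, keep only the term with $1\le4^jv<4$ in the series for $-w'(v)$. This shows that $-w'(v)\ge\frac14e^{-2}v^{\alpha-1}$.

We may assume that $S_n\in L^2$. Its second kernel is then constant on each square of the grid. If a function on an interval of length $1/n$ has derivative at most $-\lambda<0$, its squared $L^2$ distance from the constants is at least $\lambda^2/(12n^3)$. Apply this in the variable $s$ on each of the $n-m$ squares lying $m\ge1$ steps from the diagonal on the side $s>r$. On these squares, $s-r\le(m+1)/n$. By the orthogonality of the chaoses,
\begin{align*}
\|\rho_1(1)-S_n\|_2^2&\ge c\sum_{m=1}^{n-1}\frac{n-m}{n^4}\Big(\frac{m+1}n\Big)^{2\alpha-2}\\
&\ge c\,n^{-1-2\alpha}\sum_{1\le m\le n/2}(m+1)^{2\alpha-2}\ge c\,\epsilon_n^2 ,
\end{align*}
where $c>0$ changes from one inequality to the next.

Finally, take $S_n=\rho_1^n(1)$ and combine this bound with a) for $p=4$. The Paley--Zygmund inequality gives $Q(|U_1^n(1)|\ge c\,n\epsilon_n)\ge c$ for some $c>0$. Since $n\epsilon_n\to\infty$, the sequence is not tight.
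\end{proof}

\appendix
\section{Appendix}

\subsection{Limits for oscillating Skorokhod integrals}

\begin{lemma}\label{app}
The relation $\rightsquigarrow$ defined by (\ref{arrow}) has the following properties.
\begin{itemize}
\item[a)] It is linear. If for each $\varepsilon>0$ there are $\eta^n\rightsquigarrow\eta$ with $\limsup_n\|\xi^n-\eta^n\|_1+\|\xi-\eta\|_1\le\varepsilon$, then $\xi^n\rightsquigarrow\xi$. For every $u\in\mathbb D^{1,2}(\fH)$, $\delta_n(u)\rightsquigarrow\delta_\infty(u)$.
\item[b)] If $\xi^n\rightsquigarrow\xi$, then $\|\xi^n\|_1\to\|\xi\|_1$, and the martingales $\E[\xi^n|\F_t]$ converge stably in $C[0,T]$ to $\E[\xi|\F_t]$.
\item[c)] Suppose that the processes $(\xi_s^n)_{s\le T}$ are measurable, that $\sup_{n,s}\|\xi_s^n\|_1<\infty$, and that $\xi_s^n\rightsquigarrow\xi_s$ for each $s$. Then $(\xi_s)$ has a measurable version, $\int_0^T\xi_s^nds\rightsquigarrow\int_0^T\xi_sds$, and $\int_0^\cdot\xi_s^nds$ converges stably in $C[0,T]$ to $\int_0^\cdot\xi_sds$.
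\end{itemize}
The limits in b) and c) hold jointly for finitely many sequences, and jointly with $R^n\Rightarrow\cR$.
\end{lemma}

\begin{proof}
The first two statements in a) follow from the definition. For the third, note that elementary processes are dense in $\mathbb D^{1,2}(\fH)$, and that $\|\delta_n(u)\|_2$ and $\|\delta_\infty(u)\|_2$ are at most $\|u\|_{1,2}$.

For b), the brackets of the Gaussian martingale $(Y,R^n)$ converge uniformly to those of $(Y,\cR)$. Hence $(Y,R^n)\Rightarrow(Y,\cR)$, as in \cite[Lemma 4.1]{CKO21}. Put $Z^n=\kappa Y+R^n/\sqrt{12}$ and $Z=\kappa Y+\cR/\sqrt{12}$. For $u=g\,\cE_{[0,T]}(e)$, the formula $\delta(Gg)=G\int g^TdY-\langle DG,g\rangle_\fH$ and Girsanov's theorem give
\begin{align*}
\E[\delta_n(u)|\F_t]&=\cE_{[0,t]}(e)\Big(\int_0^tg^TdZ^n-\int_0^t\ell_n\,g^Te\,ds\Big),\\
\E[\delta_\infty(u)|\F_t]&=\cE_{[0,t]}(e)\Big(\int_0^tg^TdZ-\kappa\int_0^tg^Te\,ds\Big).
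\end{align*}
The deterministic integrals converge uniformly in $t$. The stochastic integrals are continuous functions of the paths, because $g$ and $e$ are $C^1$. So the martingales converge, jointly with $(Y,R^n)$, for any finite number of elementary processes. Boundedness in $L^2$ gives the convergence of the $L^1$ norms. The general case follows from (\ref{arrow}) and Doob's inequality $Q(\sup_t|\E[\eta|\F_t]|>x)\le\|\eta\|_1/x$.

For c), let $(u_m)$ be a sequence of elementary processes that is dense in $\mathbb D^{1,2}(\fH)$. By a) and b),
\[
\beta_m(s):=\|\xi_s-\delta_\infty(u_m)\|_1=\lim_n\|\xi_s^n-\delta_n(u_m)\|_1 .
\]
Thus $\beta_m$ is measurable, and $\inf_m\beta_m(s)=0$ for each $s$. Given $\varepsilon>0$, let $m(s)$ be the first index with $\beta_m(s)<\varepsilon$. This shows that $s\mapsto\xi_s\in L^1$ is a uniform limit of countably valued measurable maps, so it has a measurable version.

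Choose $M$ such that $\{s:m(s)>M\}$ has Lebesgue measure less than $\varepsilon$. Put $v_s=u_{m(s)}$ if $m(s)\le M$, and $v_s=0$ otherwise. By dominated convergence,
\[
\lim_n\int_0^T\|\xi_s^n-\delta_n(v_s)\|_1ds=\int_0^T\|\xi_s-\delta_\infty(v_s)\|_1ds\le C\varepsilon .
\]
Since $v$ takes finitely many values, the assertions hold for $\delta_n(v_s)$ and $\delta_\infty(v_s)$ by a) and b). Letting $\varepsilon\downarrow0$ proves c). All these limits were obtained by approximation from the single limit $(Y,R^n)\Rightarrow(Y,\cR)$, so they hold jointly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC09} A. Bain and D. Crisan. \emph{Fundamentals of Stochastic Filtering}. Springer, 2009.

\bibitem{C82} J. M. C. Clark. An efficient approximation scheme for a class of stochastic differential equations. In \emph{Advances in Filtering and Optimal Stochastic Control}, Lecture Notes in Control and Information Sciences 42. Springer, 1982.

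\bibitem{CKO21} D. Crisan, T. G. Kurtz and S. Ortiz-Latorre. Particle representation for the solution of the filtering problem. Application to the error expansion of filtering discretizations. arXiv:2104.04773, 2021.

\bibitem{CO20} D. Crisan and S. Ortiz-Latorre. A high order time discretization of the solution of the non-linear filtering problem. arXiv:1711.08012.

\bibitem{GK14} Iu. Ganychenko and A. Kulik. Rates of approximation of nonsmooth integral-type functionals of Markov processes. arXiv:1503.05370.

\bibitem{JP98} J. Jacod and P. Protter. Asymptotic error distributions for the Euler method for stochastic differential equations. \emph{Ann. Probab.} 26, 267--307, 1998.

\bibitem{KP91} T. G. Kurtz and P. Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19, 1035--1070, 1991.

\bibitem{LSU68} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

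\bibitem{LMR97} S. Lototsky, R. Mikulevicius and B. L. Rozovskii. Nonlinear filtering revisited: a spectral approach. \emph{SIAM J. Control Optim.} 35, 435--461, 1997.

\bibitem{N86} N. J. Newton. An asymptotically efficient difference formula for solving stochastic differential equations. \emph{Stochastics} 19, 1986.

\bibitem{N00} N. J. Newton. Observation sampling and quantisation for continuous-time estimators. \emph{Stochastic Process. Appl.} 87, 2000.

\bibitem{Nu06} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem{O83} D. Ocone. Multiple integral expansions for nonlinear filtering. \emph{Stochastics} 10, 1--30, 1983.

\bibitem{OT20} T. Ogihara and H. Tanaka. Asymptotic error distributions of the Euler method for continuous-time nonlinear filtering. arXiv:1511.06520.

\bibitem{P84} J. Picard. Approximation of nonlinear filtering problems and order of convergence. In \emph{Filtering and Control of Random Processes}, Lecture Notes in Control and Information Sciences 61. Springer, 1984.

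\bibitem{T14} H. Tanaka. A new proof for the convergence of Picard's filter using partial Malliavin calculus. arXiv:1311.6090.

\end{thebibliography}

\end{document}
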